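# Network Coding for Sum All-Reduce over General Directed Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In sum All-Reduce, every node of a network holds a vector and must learn the sum of all the vectors. The standard solution, reduce–multicast, adds the vectors along one spanning tree and returns the result along another. We determine to within about six percent how much linear network coding can gain over it. On every directed network, the linear-coding capacity is at most $3/2$ times the best reduce–multicast rate, and explicit linear codes over every field achieve a gain approaching $\sqrt2$. For arbitrary nonlinear codes the gain is at most $5/3$. The cut-set bound gives only a factor of $2$. We also reduce index coding to All-Reduce. It follows that linear codes do not always achieve the capacity, and that no algorithm can decide whether a network meets its cut-set bound.

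## I. Introduction

Distributed training repeatedly adds vectors that are stored on different machines and returns the total to all of them. This operation is called sum All-Reduce. If vectors of $K$ symbols are summed in $T$ time units, the rate is $K/T$. Standard algorithms follow the *reduce–multicast* pattern: each coordinate is accumulated at a root and then distributed from it. A network code may instead mix different coordinates, and may mix the two phases.

The ring algorithm is bandwidth optimal among schemes that treat coordinates separately [1]. Chen, Tu, and Yang [2] proved that no linear code has a higher rate on a directed ring, and asked whether linear coding helps on other topologies. For general networks, Zhou and Sun [3] expressed the best reduce–multicast rate as a tree-packing linear program and proved a cut-set upper bound. They left the improvement of either bound open. Tree packing is also the basis of the schedules in [4].

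By Edmonds' branching theorem [5], the two bounds of [3] never differ by more than a factor of $2$, and long rings approach this factor. Cuts alone therefore leave open the possibility that coding doubles the rate. We show that it cannot. Let $R(G)$ be the reduce–multicast rate of a network $G$, let $C_{\rm lin}(G)$ be its linear-coding capacity, and let $C(G)$ be its capacity. We prove

$$
\sqrt2\le\sup_G\frac{C_{\rm lin}(G)}{R(G)}\le\frac32,
\qquad
\sup_G\frac{C(G)}{R(G)}\le\frac53. \tag{1}
$$

One might hope for an exact formula, since reduction alone and multicast alone are both solved by tree packing. Related problems are known to contain general network coding, among them acyclic sum-networks [6] and two-unicast networks [7]. Those reductions use relay nodes that have no input and no demand. All-Reduce has no such nodes, and serving every node creates feedback throughout the network. We show that it nevertheless contains index coding.

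The contributions are as follows.

- We prove the upper bounds in (1) for all directed networks and link capacities (Theorem 1). The proof starts from the two laminar families of cuts that certify an optimal tree packing, and limits how often one symbol can serve both.
- We construct networks on which linear codes approach a gain of $\sqrt2$ over every field (Theorem 8). These codes superpose the reduction of one block on the multicast of the previous block.
- We reduce index coding to All-Reduce (Theorem 10). Hence nonlinear codes can beat all linear codes, and it is undecidable whether the capacity equals the cut-set bound (Corollary 12).

Section II defines the model. Section III proves the upper bounds, and Section IV gives the code construction. Section V presents the reduction from index coding, and Section VI lists open problems.

## II. The All-Reduce Problem

A *network* is a strongly connected directed graph $G=(\mathcal V,\mathcal E)$ with at least two nodes and positive integer link capacities $c(e)$. Let $\mathbb F$ be a field. Each node $v$ holds an input $X_v\in\mathbb F^K$.

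In a $(K,T)$ *code*, each link $e$ carries $c(e)$ field symbols in each of $T$ time units. Every symbol is a function of its sender's input and of the symbols that the sender received in earlier time units. The code is *feasible* if, for all inputs, every node can finally compute

$$Z=\sum_{v\in\mathcal V}X_v.$$

For finite $\mathbb F$, the *capacity* $C(G)$ is the supremum of $K/T$ over feasible codes. For any $\mathbb F$, the *linear-coding capacity* $C_{\rm lin}(G)$ is the supremum over feasible $\mathbb F$-linear codes.

A *tree pair* consists of a spanning tree directed toward a root and a spanning tree directed away from the same root. The *reduce–multicast rate* $R(G)$ is the largest total weight of a fractional packing of tree pairs within the capacities. A link lying in both trees of a pair is counted twice. This rate is computable in polynomial time, because separation for the dual program is a minimum-arborescence problem.

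The *cut-set bound* $\lambda(G)$ is the least total capacity entering a nonempty proper subset of $\mathcal V$. The known bounds [3], [5] are

$$R\le C_{\rm lin}\le C\le\lambda\le2R.$$

## III. Bounds on the Coding Gain

**Theorem 1.** *For every network $G$ and every field,*
$$C_{\rm lin}(G)\le\tfrac32R(G).$$
*For every network $G$ and every finite field,*
$$C(G)\le\tfrac53R(G).$$

By linear programming duality and scaling, there are integer lengths $\ell(e)\ge0$ such that $R(G)=\sum_ec(e)\ell(e)/\mu$, where $\mu>0$ is the least total length of a tree pair.

Fix a feasible $(K,T)$ code, and list its symbols in time order, breaking ties arbitrarily. Throughout this section, $m$ denotes a symbol, $u$ its sender, $v$ its receiver, and $\ell(m)$ the length of its link. Then

$$L:=\sum_m\ell(m)=T\mu R(G).$$

It therefore suffices to prove $K\mu\le\frac53L$ in general, and $K\mu\le\frac32L$ for linear codes.

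### A. Laminar Families

A family of sets is *laminar* if any two members are nested or disjoint. Families may contain repeated members, which are counted with multiplicity. The following lemma is a form of the arborescence duality of Edmonds [8] and Fulkerson [9]. Appendix A contains a proof.

**Lemma 2.** *There are laminar families $\mathcal A$ and $\mathcal B$ of nonempty proper subsets of $\mathcal V$ with the following properties.*

1. *Each link $e$ leaves at most $\ell(e)$ members of $\mathcal A$ and enters at most $\ell(e)$ members of $\mathcal B$.*
2. *For each node $r$, some tree pair has length $|\mathcal A|+|\mathcal B|-h(r)$, where $h(r)$ is the number of members of the two families that contain $r$.*

At least $K$ symbols must leave each member of $\mathcal A$ and enter each member of $\mathcal B$. Hence

$$K(|\mathcal A|+|\mathcal B|)\le2L. \tag{2}$$

This gives the factor $2$. To improve it, we attach a second requirement of $K$ symbols to every member. We then show that the second requirements together cost only one more $L$, up to a correction that is paid for by $h(r)$.

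We remove the members in *stages* $s=1,\dots,J$, until none remain. At each stage, call a remaining member *active* if it is maximal under inclusion among the remaining members of **both** families. Remove one copy of each active set from each family that still contains it.

A node of a set active at stage $J$ lies in an active set at every stage. Lemma 2 thus gives

$$\mu\le|\mathcal A|+|\mathcal B|-J. \tag{3}$$

Fix a stage $s$. We write $A$ and $B$ for active members of $\mathcal A$ and $\mathcal B$. Active sets of the same family are disjoint. An active $A$ and an active $B$ are either disjoint, equal, or *crossing*, meaning that they intersect and neither contains the other.

The *core* $A^\circ$ is what remains of $A$ after deleting all active $B$ that cross it. The core $B^\circ$ is defined symmetrically. We form two partitions of $\mathcal V$:

- $\mathcal P_s$ consists of the nonempty cores $A^\circ$, the active sets $B$, and singletons for all other nodes.
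- $\mathcal Q_s$ consists of the nonempty cores $B^\circ$, the active sets $A$, and singletons for all other nodes.

If $A=B$, this set equals both of its cores and is a single part of each partition.

**Lemma 3.** *A member of $\mathcal B$ removed at stage $s$ or later lies in one part of $\mathcal P_s$. A member of $\mathcal A$ removed at stage $s$ or later lies in one part of $\mathcal Q_s$.*

*Proof.* Let $B^+$ be the largest member of $\mathcal B$ that remains at stage $s$ and contains the given member. If $B^+$ is active, it is a part. Otherwise it lies inside an active $A$ and is disjoint from every active $B$, so it lies in $A^\circ$. The second statement is symmetric. ∎

### B. Transcripts and Charges

Let the inputs be independent and uniform, and take entropies to base $|\mathbb F|$. For a linear code over an arbitrary field, identify each variable with the space of linear forms that it spans, and read entropy as dimension. All the inequalities below hold in both settings.

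For $Q\subseteq\mathcal V$, write $\bar Q$ for its complement and $X_Q$ for its inputs. The *view* $Y_Q$ consists of $X_Q$ and the symbols entering $Q$. It determines every symbol with an end in $Q$, and hence the view of every subset of $Q$. A *transcript* is a fixed subcollection of the symbols.

**Convention.** In an entropy or a subspace relation involving a symbol $m$, views and transcripts include only the symbols that precede $m$.

Suppose that a transcript $\Pi$ includes every symbol with exactly one end in $Q$. Then at all times $(X_Q,\Pi)$ determines $Y_Q$, and

$$I(X_Q;X_{\bar Q}\mid\Pi)=0. \tag{4}$$

This is the usual independence property of interactive protocols (see, e.g., [10]). Each symbol of $\Pi$ is a function of the earlier ones together with either $X_Q$ or $X_{\bar Q}$. Conditioning on such a symbol cannot increase the mutual information in (4).

**Lemma 4.** *Consider a partition of $\mathcal V$ in which some parts are marked, and a transcript $\Pi$ that includes all symbols between different parts. For a symbol $m$ of $\Pi$, define the charge*

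$$
d(m)=\mathbf 1[u\text{ is in an unmarked part}]\;I(m;Z\mid\Pi)+\sum_{P\text{ marked},\ u\notin P}I(m;X_P\mid Z,\Pi).
$$

*Set $d(m)=0$ for all other symbols. Then $\sum_md(m)\le K$.*

*Proof.* Consider the potential

$$\Psi=I(Z;\Pi)+\sum_{P\text{ marked}}I(Z;X_P\mid\Pi).$$

By (4), the inputs of the parts are mutually independent given $\Pi$. Hence $0\le\Psi\le I(Z;\Pi,X_{\mathcal V})=K$.

Appending $m$ to $\Pi$ increases the first term by $I(m;Z\mid\Pi)$. It changes the term of $P$ by $I(m;Z\mid\Pi,X_P)-I(m;Z\mid\Pi)$. If $u\in P$, this change is $-I(m;Z\mid\Pi)$. If $u\notin P$, then $H(m\mid\Pi,X_P)=H(m\mid\Pi)$ by (4), and the change is $I(m;X_P\mid Z,\Pi)$. Thus $\Psi$ increases by exactly $d(m)$. ∎

We use two transcripts at stage $s$.

- $\Pi_s$ includes all symbols except those whose ends lie both in the same active $A$ and in the same part of $\mathcal P_s$.
- $\Pi'_s$ consists of the symbols between different parts of $\mathcal Q_s$.

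For each active $A$, the view of $\overline{A^\circ}$ determines $\Pi_s$, and the view of $\bar A$ determines $\Pi'_s$. Moreover, Lemma 3 gives

$$\Pi'_t\subseteq\Pi_s\qquad\text{for }t\le s. \tag{5}$$

Lemma 4 provides three charges at stage $s$, each with total at most $K$.

| Charge | Partition | Transcript | Marked parts |
|---|---|---|---|
| $d_s$ | $\mathcal P_s$ | $\Pi_s$ | the active $B$ that equal no active $A$ |
| $d'_s$ | $\mathcal Q_s$ | $\Pi'_s$ | the cores $B^\circ$ |
| $d''_s$ | $\mathcal P_s$ | $\Pi_s$ | all parts |

### C. Shares of the Active Sets

For a nonempty proper subset $Q$, let $f_Q(m)=I(m;Z\mid Y_Q)$ if $m$ enters $Q$, and $f_Q(m)=0$ otherwise. The set $Q$ starts with no information about $Z$ and ends knowing it. So $\sum_mf_Q(m)=K$.

The *first shares* of active sets $A$ and $B$ are $f_{\bar A}$ and $f_B$. Their *second shares* $g_A$ and $g_B$ are defined as follows, with all unspecified values zero.

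- If $A^\circ\ne\emptyset$, let $g_A=f_{\overline{A^\circ}}$. If $B^\circ\ne\emptyset$, let $g_B=f_{B^\circ}$.
- If $A^\circ=\emptyset$, the crossing sets divide $A$ into at least two *cells* $A\cap B$. For symbols of $\Pi_s$ sent from $A$, let $g_A(m)=H(m\mid Z,X_{\bar A},\Pi_s)$.
- If $B^\circ=\emptyset$, choose an active $A_1$ crossing $B$. Let $\Pi_B$ be the transcript of symbols between $B_1=B\cap A_1$ and $B_2=B\setminus A_1$, so that $\Pi_B\subseteq\Pi'_s$. Let $g_B(m)=I(m;Z\mid\Pi_B)$ for symbols of $\Pi_B$, and $g_B(m)=1-H(m\mid Y_B)$ for symbols entering $B$.

**Lemma 5.** *Every second share has total at least $K$.*

*Proof.* Only empty cores need an argument.

Suppose $A^\circ=\emptyset$, and let $Z_1$ be the sum of the inputs in one cell $Q$. It is a function of $X_Q$. At the end it is also a function of $(X_{\bar Q},\Pi_s)$, which determines $Z$. By (4), it is a function of $\Pi_s$ alone. Since $A$ has another cell, $Z_1$ is independent of $(Z,X_{\bar A})$. Symbols sent from $\bar A$ are determined by $X_{\bar A}$ and the earlier transcript. Therefore

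$$\sum_mg_A(m)=H(\Pi_s\mid Z,X_{\bar A})\ge H(Z_1)=K.$$

Suppose $B^\circ=\emptyset$, and consider $I(Z;\Pi_B)+I(Y_{B_1};Y_{B_2}\mid\Pi_B)$. This quantity starts at $0$. It ends at $K$ or more, because both views determine $Z$.

A symbol of $\Pi_B$ raises the first term by $g_B(m)$ and does not raise the second. A symbol from $\bar B$ into $B_1$ raises only the second term, by

$$I(m;Y_{B_2}\mid Y_{B_1})\le1-H(m\mid Y_B).$$

Symbols from $\bar B$ into $B_2$ are symmetric. ∎

For each symbol and stage, we split the shares into a *main* part and an *extra* part.

- If $u$ lies in an active $A$, the extra part $a'_s$ is $g_A(m)$ when $m$ goes from $A^\circ$ to $\bar A$, and zero otherwise. The main part is $a_s=f_{\bar A}(m)+g_A(m)-a'_s$.
- If $v$ lies in an active $B$, the extra part $b'_s$ is $g_B(m)$ when $m$ goes from $\bar B$ to $B^\circ$, and zero otherwise. The main part is $b_s=f_B(m)+g_B(m)-b'_s$.

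When there is no such active set, both parts are zero. By Lemma 5,

$$\sum_m\sum_s(a_s+b_s+a'_s+b'_s)\ge2K(|\mathcal A|+|\mathcal B|). \tag{6}$$

Let $\tau_s\in\{0,1\}$ indicate that $m$ leaves an active $A$, and let $\sigma_s$ indicate that it enters an active $B$. The definitions give

$$
a_s\le H(m\mid Y_{\bar A})\ \text{ if }\tau_s=1,
\qquad
b_s\le1-H(m\mid Z,Y_B)\ \text{ if }\sigma_s=1. \tag{7}
$$

If $\tau_s=0$ and $a_s\neq0$, then $m$ stays in $A$ but leaves its core or a cell. It therefore enters an active $B$ that crosses $A$. Similarly, if $\sigma_s=0$ and $b_s\ne0$, then $m$ stays in $B$ and leaves an active $A$ that crosses $B$. Together with (7), this shows that

$$a_s+b_s\le\tau_s+\sigma_s\qquad\text{whenever }\tau_s=\sigma_s. \tag{8}$$

### D. The Bound for Arbitrary Codes

**Lemma 6.** *Every symbol $m$ satisfies the following.*

1. *If $(\tau_s,\sigma_s)=(0,1)$, then $a_s+b_s\le1+d_s$.*
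2. *If $(\tau_s,\sigma_s)=(1,0)$, then $a_s+b_s\le1+d'_s$.*
3. *For any stages $s$ and $t$, $\ a'_s+b'_t\le1+d_s+d''_s+d'_t$.*

*Proof.* Each main or extra part is at most $1$. So we may assume in each statement that both terms on the left are nonzero.

1) The set $B$ crosses $A$, so it is marked for $d_s$. By (7),

$$b_s\le1-H(m\mid Z,\Pi_s,X_B)=1-H(m\mid Z,\Pi_s)+I(m;X_B\mid Z,\Pi_s).$$

If $A^\circ=\emptyset$, then $a_s\le H(m\mid Z,\Pi_s)$, and the claim follows. Otherwise $u$ lies in the unmarked part $A^\circ$, and $a_s\le H(m\mid\Pi_s)$. The additional amount $I(m;Z\mid\Pi_s)$ is then the first term of $d_s$.

2) The set $A$ crosses $B$, so it is an unmarked part of $\mathcal Q_s$. By (7), $a_s\le H(m\mid\Pi'_s)$. If $B^\circ\ne\emptyset$, then $b_s\le1-H(m\mid Z,\Pi'_s,X_{B^\circ})$. Otherwise $b_s\le1-H(m\mid Z,\Pi_B)\le1-H(m\mid Z,\Pi'_s)$. In both cases $a_s+b_s\le1+d'_s$.

3) Let $A$ be the relevant active set at stage $s$, and $B$ the one at stage $t$. Since $a'_s\le H(m\mid\Pi_s)$ and $A^\circ$ is unmarked for $d_s$,

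$$a'_s-d_s\le H(m\mid Z,\Pi_s). \tag{9}$$

If $s\le t$, Lemma 3 places $B$ in one part $P$ of $\mathcal P_s$. This part contains $v$, so it is not $A^\circ$. Hence

$$b'_t\le1-H(m\mid Z,\Pi_s,X_P)\le1-H(m\mid Z,\Pi_s)+d''_s.$$

If $s>t$, then by (5),

$$b'_t\le1-H(m\mid Z,\Pi'_t,X_{B^\circ})\le1-H(m\mid Z,\Pi'_t)+d'_t\le1-H(m\mid Z,\Pi_s)+d'_t.$$

Adding (9) completes the proof. ∎

Fix a symbol $m$. By Lemma 2, both $\sum_s\tau_s$ and $\sum_s\sigma_s$ are at most $\ell(m)$. By (8) and the first two parts of Lemma 6,

$$\sum_s(a_s+b_s)\le2\ell(m)+\sum_{s:\tau_s=0}d_s+\sum_{s:\sigma_s=0}d'_s.$$

Let $p\in[0,1]$ be the maximum of $0$ and the numbers $a'_s-d_s-d''_s$. The third part of Lemma 6 gives $b'_t-d'_t\le1-p$ for every $t$. Since $a'_s=0$ unless $\tau_s=1$, and $b'_s=0$ unless $\sigma_s=1$,

$$\sum_s(a'_s+b'_s)\le p\,\ell(m)+(1-p)\,\ell(m)+\sum_{s:\tau_s=1}(d_s+d''_s)+\sum_{s:\sigma_s=1}d'_s.$$

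No charge appears in both inequalities. Adding them, summing over $m$, and using (6), we obtain

$$2K(|\mathcal A|+|\mathcal B|)\le3L+\sum_s\sum_m(d_s+d'_s+d''_s). \tag{10}$$

The last sum is at most $3JK$. Adding (2) and applying (3) gives $3K\mu\le5L$. This proves the second statement of Theorem 1.

### E. The Bound for Linear Codes

For a linear code, two charges suffice. We regard all variables as subspaces of linear forms, so that (4) reads

$$(\Pi+X_Q)\cap(\Pi+X_{\bar Q})=\Pi. \tag{11}$$

For an active $B$, let $N_B=Y_{B^\circ}$ if $B^\circ\ne\emptyset$, and $N_B=\Pi_B$ otherwise. In both cases $N_B\subseteq Y_B$. Define

$$\Phi_s=\sum_{B\text{ active at stage }s}(Z\cap N_B).$$

This is a growing subspace of the $K$-dimensional space $Z$. Redefine $d'_s(m)$ as the increase in $\dim\Phi_s$ caused by $m$. Again $\sum_md'_s(m)\le K$.

**Lemma 7.** *For a linear code, Lemma 6 holds with the new charges $d'_s$ and with $d''_s=0$.*

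*Proof.* Part 1 is unchanged. For the other parts, note that all shares and charges are now nonnegative integers.

If part 2 fails, then $a_s=b_s=1$ and $d'_s=0$. From $b_s=1$ we get $m=\zeta+\kappa$ with $\zeta\in Z$ and $\kappa\in N_B$. The vector $\zeta$ lies in $\Phi_s$ after $m$ is sent. As $d'_s=0$, it already lay in $\Phi_s$ before.

Since $A$ crosses $B$, it equals no active member of $\mathcal B$. It is therefore disjoint from all their cores. Also $\Pi'_s\subseteq Y_{\bar A}$. Hence $N_{B'}\subseteq Y_{\bar A}$ for every active $B'$, and so $m\in Y_{\bar A}$. By (7), this contradicts $a_s=1$.

If part 3 fails, then $a'_s=b'_t=1$ and $d_s=d'_t=0$. By (9), $m\notin Z+\Pi_s$. As above, $m=\zeta+\kappa$ with $\zeta\in\Phi_t$ and $\kappa\in Y_{B^\circ}$.

Let $Q=A^\circ$ if $s\le t$. If $s>t$, let $Q$ be the part of $\mathcal Q_t$ containing $u$. In both cases $Q$ contains $u$, it is disjoint from $B^\circ$, and $\Pi_s$ includes every symbol with exactly one end in $Q$.

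Moreover, for each $B'$ active at stage $t$, the space $N_{B'}$ lies in $\Pi_s+X_Q$ or in $\Pi_s+X_{\bar Q}$. For $s\le t$, this follows from Lemma 3. For $s>t$, it follows from (5) and the fact that the nonempty cores are parts of $\mathcal Q_t$.

We can therefore write $\zeta=\zeta_1+\zeta_2$, with $\zeta_1\in Z\cap(\Pi_s+X_Q)$ and $\zeta_2\in\Pi_s+X_{\bar Q}$. By (11),

$$m-\zeta_1=\zeta_2+\kappa\in(\Pi_s+X_Q)\cap(\Pi_s+X_{\bar Q})=\Pi_s.$$

This contradicts $m\notin Z+\Pi_s$. ∎

The last sum in (10) is now at most $2JK$. By (3), $2K\mu\le3L$. This completes the proof of Theorem 1.

## IV. Achievability through Joint Coding of the Two Phases

**Theorem 8.** *For every $\epsilon>0$, there is a network $G$ with $C_{\rm lin}(G)\ge(\sqrt2-\epsilon)R(G)$ over every field.*

Our codes are built from rounds. A *round* is a finite sequence of transmissions in which a root starts with an additional vector $z\in\mathbb F^K$. At its end, the root knows the sum of the inputs, and every node knows $z$. In use, $z$ is the sum computed in the previous round. The following pipelining lemma is proved in Appendix B.

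**Lemma 9.** *If a round sends at most $\theta c(e)$ symbols on each link $e$, then feasible codes approach the rate $K/\theta$. They are linear if the round is linear.*

The construction repeatedly uses the cancellation of side information familiar from two-way relaying [11]. The saving comes from reuse: one partial-sum symbol travels with many symbols of $z$ in succession, and a single clean copy of it releases them all.

**Construction 1 (Triangle network).** Fix integers $1\le K\le D$ and $M\ge2$. A *triangle* has nodes $(p,q)$ with $p,q\ge0$ and $p+q\le D$, and two kinds of links.

- A *wide* link of capacity $2K+3$ goes from $(p,q)$ to every other node $(p',q')$ with $p'\ge p$ and $q'\le q$.
- A *thin* link goes from $(p+1,q)$ to $(p,q+1)$ whenever $p+q\le D-1$. Its capacity is $1$, increased by $(K-1-q)^++(K-p)^+$ when $p+q=D-1$.

The thin links of a triangle have total capacity

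$$\Gamma=D(D+1)/2+K^2.$$

The network consists of $M$ triangles whose nodes $(0,0)$ are identified into one *hub*.

*Proof of Theorem 8.* We describe a linear round rooted at the hub, which holds $z=(z_1,\dots,z_K)$. Put $z_0=0$, and $z_p=0$ for $p>K$. Each triangle proceeds as follows.

1. **Collect.** The nodes other than the hub send their inputs to $(D,0)$. That node forms their sum $(x_0,\dots,x_{K-1})$, including its own input. Put $x_q=0$ for $q\ge K$. The hub sends $z_p$ to $(p,0)$ for each $p$.
2. **Spread.** For $q<K$, the symbol $x_q$ is forwarded along the side $p+q=D$ to the node $(D-q,q)$.
3. **Superpose.** Treat $q=0,\dots,D-1$ in turn. By induction, each node $(p,q)$ knows $z_p$, and it passes $z_p$ to $(p+1,q)$. For $p=D-1-q,\dots,0$, in decreasing order, node $(p+1,q)$ sends
$$x_q+z_p$$
on its thin link. The first sender has $x_q$ from step 2, or $x_q=0$. Each later sender receives $x_q+z_{p+1}$ from $(p+1,q+1)$ over a wide link and subtracts $z_{p+1}$. The last recipient $(0,q+1)$ obtains $x_q$ itself. It sends $x_q$ to the hub and to every node $(p,q+1)$, which then recovers $z_p$.
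4. **Distribute.** For $1\le p\le K$, the symbol $z_p$ is forwarded from $(p,D-p)$ along the side $p+q=D$ to $(0,D)$. That node sends $z$ to all nodes of its triangle.

The hub learns the sum of each triangle and adds its own input. Step 3 uses one symbol on each thin link, and steps 2 and 4 use exactly the added capacity. No wide link carries more than $2K+3$ symbols. By Lemma 9, $C_{\rm lin}\ge K$.

Now consider any tree pair. In at least $M-1$ triangles, the inward tree contains a path from $(D,0)$ to the hub, and the outward tree contains a path from the hub to $(0,D)$. Only thin links decrease $p$ or increase $q$, and they do so by one. Each of these paths therefore has at least $D$ thin links. Thus $2D(M-1)R\le M\Gamma$, and

$$\frac{C_{\rm lin}}{R}\ge\frac{M-1}{M}\cdot\frac{2DK}{D(D+1)/2+K^2}.$$

The right side tends to $\sqrt2$ as $D,M\to\infty$ with $K/D\to1/\sqrt2$. ∎

## V. Reduction from Index Coding

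In this section $\mathbb F$ is finite. An index coding instance has $n$ messages and a list of receivers. Receiver $j$ knows the messages indexed by $S_j$ and wants message $\delta(j)\notin S_j$. An index code maps the messages, each in $\mathbb F^l$, to a broadcast word in $\mathbb F^{l'}$ from which every receiver can decode.

The *broadcast rate* $\beta$ is the infimum of $l'/l$, and does not depend on $\mathbb F$. The infimum over $\mathbb F$-linear index codes is denoted by $\beta_{\mathbb F}$. By repeating receivers or adding unused messages, we may assume that there are exactly $n$ receivers.

**Theorem 10.** *For every index coding instance and all positive integers $k,k'$, the network of Construction 2 has cut-set bound $nk$ and satisfies*

$$n\min\{k,\,k'/\beta\}\le C\le nk-\frac{(k\beta-k')^+}{7n+3}.$$

*In particular, $C=\lambda$ if and only if $\beta\le k'/k$. The same statements hold for $C_{\rm lin}$ and $\beta_{\mathbb F}$.*

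As in the two-unicast reduction of [7], we force two flows to share bottlenecks, so that side information is needed to separate them. Here the flows are the reduction and the multicast. The new difficulty is that all nodes must be fed the sum, and this feedback must not help.

### A. Construction of the Network

**Construction 2.** The nodes are a collector $p$, a root $r$, a repeater $r'$, a distributor $g$, two encoder nodes $o,o'$, and nodes $u_i,t_i,h_i,v_i$ for $1\le i\le n$. The table lists the limited links and names the full sequence of symbols on each.

| Link | $p\to u_i$ | $t_j\to h_j$ | $v_j\to g$ | $r\to r'$ | $o\to o'$ |
|---|---|---|---|---|---|
| Capacity | $k$ | $k$ | $k$ | $nk$ | $k'$ |
| Sequence | $U_i$ | $W_j$ | $V_j$ | $Z'$ | $M$ |

The remaining links all have capacity $2nk+k'$.

1. **Chains.** If receivers $j_1,\dots,j_w$ want message $i$, add the links needed to complete the path
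$$u_i\to t_{j_1}\to h_{j_1}\to\cdots\to t_{j_w}\to h_{j_w}\to r.$$
For $w=0$ this is the link $u_i\to r$. Also link $r'$ to every $t_j$.
2. **Index coding.** Link every $u_i$ to $o$. Give $v_j$ incoming links from $o'$, from $h_j$, and from each $u_i$ with $i\in S_j$.
3. **Service.** Link every node other than $p,r$ to $p$. Link $g$ to every node other than $g,r,r'$.

The capacity entering $g$ is $nk$. There are flows of value $nk$ from $p$ to $r$, from $r$ to $r'$, and from $r'$ to $g$. Together with the service links, these show that $\lambda=nk$.

### B. Proof of Theorem 10

*Achievability.* Take an index code with lengths $l,l'$, and let $K=nl$. The root holds $z=(z_1,\dots,z_n)$ with $z_j\in\mathbb F^l$. It passes $z$ through $r'$ to every $t_j$. The collector obtains the sum $(x_1,\dots,x_n)$ of all inputs except the root's, and sends $x_i$ to $u_i$.

Along each chain, $t_j$ removes the previous mask, if any, and sends $x_{\delta(j)}+z_j$. The root removes the last masks and obtains the full sum. Meanwhile, $o$ applies the index code to $(x_1,\dots,x_n)$. Node $v_j$ decodes $x_{\delta(j)}$, recovers $z_j$, and sends it to $g$, which distributes $z$.

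This is a round with $\theta=\max\{l/k,\,l'/k'\}$. Lemma 9 gives the lower bound.

*Converse.* We need an entropic form of the duality between index codes and storage codes [12], [13]. It holds for any number of receivers and is proved in Appendix C.

**Lemma 11.** *If $U=(U_1,\dots,U_n)$ is a tuple of finite random variables with $H(U_i)\le\eta$ for all $i$, where $\eta>0$, then*

$$\beta\eta\le n\eta-H(U)+\sum_jH(U_{\delta(j)}\mid U_{S_j}).$$

*If $U$ is uniform on an affine subspace of $(\mathbb F^\eta)^n$, the same holds with $\beta_{\mathbb F}$.*

Fix a feasible $(K,T)$ code and put $\Delta=nkT-K\ge0$. Let $X_p$ and $X_r$ be independent and uniform, and set all other inputs to zero. Nodes $r'$ and $g$ decode $Z$ from $Z'$ and from $V=(V_1,\dots,V_n)$, respectively. Hence $\Theta=(Z',V)$ has entropy at most $K+2\Delta$.

Let $\Pi$ consist of the symbols entering or leaving $r$. It determines $Z=X_p+X_r$, while $X_p$ and $X_r$ are independent given $\Pi$ by (4). So $\Pi$ determines both inputs.

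Let $E_i$ be the last of the sequences $U_i,W_{j_1},\dots,W_{j_w}$ on chain $i$. Then $(E,\Theta)$ determines $\Pi$, so

$$H(E\mid\Theta)\ge2K-(K+2\Delta)=nkT-3\Delta.$$

In particular, $H(E_i\mid\Theta)\ge kT-3\Delta$. Given $\Theta$, each sequence on a chain determines the next. Therefore

$$H(U\mid\Theta)\ge nkT-3\Delta,\qquad H(U_{\delta(j)}\mid W_j,\Theta)\le3\Delta. \tag{12}$$

The first inequality gives $I(U;V)\le3\Delta$. Since $H(V)\ge K$, it follows that $H(V\mid U)\ge nkT-4\Delta$.

Now fix $j$, let $O=(M,U_{S_j})$, and use superscripts for time units. From the incoming links of the nodes, we see that:

- $O^s$ is a function of $(U,V^{<s})$;
- $V_j^s$ is a function of $(O^{<s},W_j^{<s},V^{<s})$.

Put $\Sigma=\sum_sH(O^s\mid O^{<s},V^{<s})$. In each time unit, $W_j$ and the $V_i$ with $i\ne j$ contain $nk$ symbols in total. The chain rule thus gives

$$H(O,W_j,V)\le\Sigma+nkT.$$

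On the other hand,

$$H(O,V)=\Sigma+\sum_sH(V^s\mid O^{\le s},V^{<s})\ge\Sigma+H(V\mid U).$$

Subtracting gives $H(W_j\mid O,V)\le4\Delta$. With (12), we obtain

$$H(U_{\delta(j)}\mid U_{S_j},M,\Theta)\le7\Delta,\qquad H(U\mid M,\Theta)\ge nkT-k'T-3\Delta.$$

Apply Lemma 11 with $\eta=kT$ to the distribution of $U$ given each value of $(M,\Theta)$, and average. The result is

$$\beta kT\le k'T+(7n+3)\Delta,$$

which is the upper bound. For a linear code these conditional distributions are uniform on affine subspaces, so the bound holds with $\beta_{\mathbb F}$. ∎

### C. Consequences

We use two known results.

- Blasiak, Kleinberg, and Lubetzky [14] constructed index coding instances with $\beta<\inf_{\mathbb F}\beta_{\mathbb F}$, the infimum being over all finite fields.
- Yashfe [15] proved that no algorithm decides whether a finite matroid is *almost entropic*. This means that its rank function lies in the closure of the set of entropy functions, which is a convex cone.

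**Corollary 12.**

1. *There is a network with $C_{\rm lin}<C$ over every finite field.*
2. *For each finite field, no algorithm decides whether a given network satisfies $C=\lambda$.*

*Proof.* For part 1, apply Theorem 10 to an instance from [14], with $k'/k$ strictly between $\beta$ and $\inf_{\mathbb F}\beta_{\mathbb F}$.

For part 2, we use the correspondence between matroids and index coding from [14], [16]. Take a matroid on $n$ elements with rank function $\rho$ and rank $\rho_0$. We may assume $\rho_0<n$, since free matroids are entropic. Create a receiver that knows $S$ and wants $i\notin S$ whenever $\rho(S\cup\{i\})=\rho(S)$. Pad this instance as above, and apply Construction 2 with $k=1$ and $k'=n-\rho_0$. We claim that $C=\lambda$ exactly when the matroid is almost entropic.

If the matroid is almost entropic, apply Lemma 11 to the unpadded instance, using variables whose entropies approach $\rho$. This gives $\beta\le n-\rho_0$, so $C=\lambda$.

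Conversely, suppose $C=\lambda$. For each $\epsilon>0$ there is then an index code with $l'\le(n-\rho_0+\epsilon)l$. Let $U$ be uniform on a largest set of message tuples with a common broadcast word, so that $H(U)\ge(\rho_0-\epsilon)l$.

On this set, $U_S$ determines every coordinate in the closure of $S$. Choosing a basis of $S$ gives $H(U_S)\le\rho(S)l$. Extending it to a basis of the matroid gives $H(U)\le H(U_S)+(\rho_0-\rho(S))l$. Thus $H(U_S)/l$ is within $\epsilon$ of $\rho(S)$ for every $S$, and the matroid is almost entropic. ∎

In particular, the capacity is not the value of any rational linear program that can be computed from the network.

## VI. Concluding Remarks

On every directed network, reduce–multicast achieves at least two thirds of the best linear rate and three fifths of the capacity. Coding can nevertheless raise the rate by a factor approaching $\sqrt2$.

The exact worst-case gain remains open. It lies in $[\sqrt2,\frac32]$ for linear codes and in $[\sqrt2,\frac53]$ for arbitrary codes. The two upper bounds differ only because of Lemma 7, for which we have no entropic counterpart. Our converse also uses the fact that every node has an input and wants the sum, so it does not cover networks with computing switches.

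## Appendix A: Proof of Lemma 2

Start with $\mathcal B=\emptyset$, and call a link $e$ *tight* if it enters exactly $\ell(e)$ members. While the tight links do not form a strongly connected spanning subgraph, add to $\mathcal B$ one of their strong components that no tight link enters.

Some link enters each added set, so the process terminates. Tight links stay tight, so components only merge. Hence $\mathcal B$ is laminar, and each member is strongly connected by its own tight links.

Fix a root $r$. Contract the maximal members and choose a tight spanning tree directed away from $r$. Repeat this inside each maximal member, rooted at the node where the tree enters it, or at $r$ if it contains $r$. The resulting tree enters each member avoiding $r$ exactly once, and enters no member containing $r$. Its links are tight, so its length is the number of members avoiding $r$.

The same argument on the reversed network gives $\mathcal A$ and the inward tree. ∎

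## Appendix B: Proof of Lemma 9

A sequence of $N+1$ rounds performs All-Reduce on $N$ blocks, each round distributing the sum found in the one before. This procedure has finitely many transmissions and sends at most $(N+1)\theta c(e)$ symbols on each link $e$.

Divide time into frames of $\lceil(N+1)\theta\rceil$ units. Run many independent copies of the procedure, with copy $i$ making its $j$th transmission in frame $i+j$. This respects both causality and the capacities. The rate approaches $NK/\lceil(N+1)\theta\rceil$, which tends to $K/\theta$ as $N\to\infty$. ∎

## Appendix C: Proof of Lemma 11

Write $q=|\mathbb F|$ and $\eta_j=H(U_{\delta(j)}\mid U_{S_j})$. Consider the strongly typical set for $N$ independent copies of $U$. It has $q^{NH(U)+o(N)}$ elements. Within it, each coordinate takes at most $q^{N\eta+o(N)}$ values, so we may embed it in $(\mathbb F^l)^n$ with $l=N\eta+o(N)$.

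Given the coordinates in $S_j$, coordinate $\delta(j)$ has at most $q^{N\eta_j+o(N)}$ possible values. Label each tuple, for every $j$, by the position of its value in this list. A largest class $\mathcal C$ of tuples with identical labels satisfies

$$\log_q|\mathcal C|\ge N\Bigl(H(U)-\sum_j\eta_j\Bigr)-o(N).$$

On $\mathcal C$, and on each of its translates, every receiver's side information determines its message. By a union bound, $O(l)\,q^{nl}/|\mathcal C|$ random translates cover $(\mathbb F^l)^n$ with positive probability. Broadcasting the index of a translate that contains the messages is an index code. Letting $N\to\infty$ gives the inequality.

In the affine case, translate the support to a subspace. Given the coordinates in $S_j$, some $\eta_j$ further linear forms determine coordinate $\delta(j)$ on this subspace. Let $\mathcal C$ be the common kernel of all these forms within the subspace. Then $\dim\mathcal C\ge H(U)-\sum_j\eta_j$, and broadcasting the coset of $\mathcal C$ is a linear index code of the required length. ∎
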